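# Gas Transport in Porous Media: Asymptotically Exact Knudsen Permeability of Tenuous Aerogels

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Knudsen permeability of a random solid is derived, with a proved error bound, when the range of structural correlations is small compared to the mean chord. It is determined by the specific pore surface and by two local numbers which measure shadowing and backscattering. In this limit Derjaguin's formula, known to be an upper bound for independent spheres, becomes a lower bound for correlated structures, attained only when shadowing disappears. For independent spheres its relative error is of the order of the solid fraction, up to logarithms. For sintered fractal gels we obtain the exponent of the density dependence.

PACS numbers: 05.60.-k, 47.45.Dt, 47.56.+r, 61.43.Hv

Predicting the flow of a rarefied gas through a disordered solid from its geometry is an old problem. Derjaguin's formula [1], its chord-length refinements [2] and the dusty gas model [3] all neglect the memory of a molecule which moves in a frozen structure. For aerogels one therefore relies on computation. Hasmy, Beurroies, Bourret and Jullien [4] simulated the permeability $K$ and the specific pore surface $\Sigma$ of sintered gels, and fitted both with one adjustable length. Recent simulations again find that surface area is a strong but incomplete predictor of permeability [5]. Rigorous results include the variational upper bound of Strieder and Prager [6] and diffusion theorems for periodic scatterers and random tubes [7]. For specular random scatterers, the kinetic diffusion constant has been justified on time scales tied to a vanishing density [8]. To our knowledge, no lower bound matching that of Ref. [6] has been obtained, even for independent spheres.

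In this letter we determine $K$ from both sides for a large class of correlated solids, with the long-time limit taken first, at fixed density. We state the result, prove the upper and then the lower bound, and finally treat independent spheres and the sintering model of Ref. [4].

The solid is a random, locally finite union of balls, which may touch, overlap and have different diameters. Its law is invariant under translations and rotations. Its volume fraction is $c\le1/2$ and its interface has a finite area $S>0$ per unit volume, so that $S=\rho\Sigma$ at mass density $\rho$. We assume that the parts of the solid lying in two regions more than $\xi$ apart are independent. Below that scale the structure is arbitrary, and the solid may form an infinite network. Our small parameter is $\varepsilon=\xi S/4$.

A molecule of mean speed $v$ leaves an interface point $x$, of normal $n_x$, in a direction $u$ with probability density $(u\cdot n_x)_+/\pi$. It lands at $y=x+\ell u$. We write $E$ for the average over the structure, and $\langle\cdot\rangle$ for the average over chords, $x$ being weighted by area. A subscript $u$ fixes the direction, and $\langle X;A\rangle$ means $\langle X1_A\rangle$. All functions considered are stationary: they may depend on the whole solid, but are unchanged when the solid and their arguments are translated together. We put $\Delta f=f(y)-f(x)$. It is classical [7] that the chord average is invariant under reversal of the chord, and that

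$$\frac S4\Big\langle\int_0^\ell F(x+ru,u)\,dr\Big\rangle_u=E[F(0,u);\,0\text{ in a pore}].\tag{1}$$

In particular $\langle\ell\rangle=4(1-c)/S$. As in Ref. [4], the diffusion constant is $v/6$ times the square displacement per unit path length, and $K$ is its product with the porosity. For the successive collision points $X_i$ of the equilibrium walk, averaged over walk and structure,

$$K=(1-c)\frac v6\lim_{i\to\infty}\frac{\langle|X_i-X_0|^2\rangle}{i\langle\ell\rangle}.\tag{2}$$

Call a chord *long* if $\ell>2\xi$, and *short* otherwise. Let $\chi$ be the fraction of long chords, so that $1-\chi$ measures how much the solid shadows itself. Let $-g$ be the mean cosine between two successive long chords of the walk. Let $q_N$ be the probability that a long chord is followed by at least $N$ consecutive short ones. Our main result is the following.

*For every $\chi_0>0$ there is a constant $C$ such that, for every solid as above with $\chi\ge\chi_0$, and every integer $N\ge1$ for which $\delta=N\varepsilon+q_N\le1/C$,*

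$$K=\frac{4v}{3\chi(1+g)\,\rho\Sigma}\,(1+R),\qquad |R|\le C\delta\log^C(1/\delta).\tag{3}$$

*Moreover $q_N\le(1-\chi)/(\chi N)$, so that one can always take $\delta=O(\sqrt\varepsilon)$, and*

$$\frac{12}{13}\le\frac{12}{10+3\chi}\le\frac4{3\chi(1+g)}\le\frac{12(2-\chi)}{\chi(18-9\chi+4\chi^2)}.\tag{4}$$

Thus, as $\varepsilon\to0$, the ratio $K\rho\Sigma/v$ tends to Derjaguin's value $12/13$ if and only if $\chi\to1$. The product $\chi(1+g)S/4$ is a momentum transfer cross-section per unit volume, analogous to those used for isolated spheres and aggregates [9]. Formula (3) therefore justifies the dusty gas picture for solids which need not consist of separate grains.

To calculate $K$ we start from a variational formula of a known type [6,10]. For any unit vector $e$,

$$K=\frac{vS}8\inf_f\langle(\ell\,e\cdot u+\Delta f)^2\rangle,\tag{5}$$

where $f$ runs over bounded functions on the interface. Indeed, let $P$ be the transition operator of the walk, which is self-adjoint, and let $d(x)$ be the mean of $\ell\,e\cdot u$ at given $x$. We shall see below that $\ell$ has an exponential tail. By reversibility, the $e$-components of two steps separated by $i$ others have correlation $-\langle dP^id\rangle$. By the spectral theorem, the variance per step tends to $\langle(\ell\,e\cdot u)^2\rangle-2\langle d(1-P)^{-1}d\rangle$. This is the infimum of $\langle(\ell\,e\cdot u)^2\rangle-4\langle df\rangle+2\langle f(1-P)f\rangle$, which is the average in (5).

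Consider now the short chords. Let $T$ be the part of $P$ which they carry, and let $p=1-T1$ be the probability of leaving $x$ by a long chord, so that $\langle p\rangle=\chi$. Let $\mathbf h(x)$ be the mean of $u1_{\rm long}$ at given $x$. The operator $T$ is self-adjoint, $|\mathbf h|\le p$, and $\sum_{i<N}T^ip=1-T^N1\le1$. Reversing the incoming long chord gives

$$\chi q_N=\langle pT^N1\rangle=\langle T^Np\rangle,\qquad \chi g=\langle\mathbf h\cdot\boldsymbol\Phi\rangle,\qquad\boldsymbol\Phi=\sum_{i\ge0}T^i\mathbf h.\tag{6}$$

Since $q_N$ is nonincreasing and $\chi\sum_{N\ge1}q_N\le1-\chi$, the stated bound on $q_N$ follows. Also

$$\chi g=\langle\boldsymbol\Phi\cdot(1-T)\boldsymbol\Phi\rangle=\langle p|\boldsymbol\Phi|^2\rangle+\tfrac12\langle|\Delta\boldsymbol\Phi|^2;{\rm short}\rangle.$$

The same quadratic form, evaluated on $n$, is at most $2-\chi$. The Cauchy–Schwarz inequality therefore gives

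$$\frac{\langle\mathbf h\cdot n\rangle^2}{2-\chi}\le\chi g\le\langle|\mathbf h|^2/p\rangle.$$

Because $(u\cdot n)^2$ is uniformly distributed, any set of directions of probability $r$ contributes at least $\frac23r^{3/2}$ to the mean of $u\cdot n$. Hence $\langle\mathbf h\cdot n\rangle\ge\frac23\chi^{3/2}$, which proves the last inequality in (4). Applied to the short chords, the same remark gives

$$|\mathbf h|^2\le\tfrac49-\tfrac89(1-p)^{3/2}+(1-p)^2,$$

which is at most $4/9$ when $p\ge2/3$. Thus $|\mathbf h|\le\min(p,2/3)$ and $|\mathbf h|^2/p\le(10-6p)/9$. Averaging completes the proof of (4).

Until (3) is proved we use the unit of length in which $S=4$, so that $\xi=\varepsilon$. Constants $C$ depend only on $\chi_0$, and $\delta$ is small. We write $X\lesssim Y$, or $X=\tilde O(Y)$, for $|X|\le C\log^C(1/\delta)\,Y$. A random variable is called *tame* if its modulus exceeds $r$ with probability at most $C\exp(-r^{1/C}/C)$. Products of tame variables are tame. Splitting according to whether $|X|$ exceeds a large power of $\log(1/\delta)$, one finds for tame $X$ and $X'$, and for either kind of average,

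$$E|XX'|\lesssim E|X'|+\delta.\tag{7}$$

We shall also use independence with the chord average: the solid more than $\xi$ away from a region containing $x$ is independent of that region and keeps its unweighted law. This is seen by computing the area average in a very small cube. The same holds with several interface points.

We next need the statistics of long flights. Let $P_0(l)$ be the probability that a given segment of length $l$ is free of solid. By (1), $P_0(0)=1-c$ and $-P_0'(l)=\langle1;\ell>l\rangle\le1$. Independence of two points $2\varepsilon$ apart gives $c(1-c)\le2\varepsilon$, whence

$$1-P_0(l)\le l+4\varepsilon.\tag{8}$$

Put $B=2N\varepsilon$. Call a function $F$ on the interface *local* if $|F|\le C$ and its value at a point is determined by the solid within distance $B$. Look back from $y$ along the chord. For $l\ge2B$, the event $\ell>l$ requires that the chord be long, that the line be free between distances $2\varepsilon$ and $2B$, and that it be free between $2B$ and $l$. The second condition fails with probability $O(B)$, by (8). The third is independent of the first and of $F(y)$. Therefore

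$$\langle F(y);\ell>l\rangle_u=\langle F(y);{\rm long}\rangle_u\,P_0(l)+O(B).\tag{9}$$

Taking $F=1$ and $N=1$ gives $-P_0'=\chi P_0+O(\varepsilon)$ for $l\ge4\varepsilon$. Thus, uniformly in $l$,

$$P_0(l)=\exp(-\chi l)+O(\varepsilon).\tag{10}$$

Independence also gives $P_0(l)\le P_0(1)^{\lfloor l/2\rfloor}$ and $\langle1;\ell>l\rangle_u\le P_0(l-2\varepsilon)$. Flight lengths therefore have exponential tails.

Our trial function in (5) is $\kappa\phi$, and $j$ is the corresponding chord current:

$$\kappa=\frac1{\chi(1+g)},\qquad\phi=\sum_{i<N}T^ih,\qquad j=\ell\,e\cdot u+\kappa\Delta\phi,\tag{11}$$

with $h=e\cdot\mathbf h$. The function $\phi$ is local and $|\phi|\le1$. Isotropy, reversal and (6) give $\langle\phi(y);{\rm long}\rangle_u=-\chi g\,e\cdot u+O(\delta)$. Call an interface point *open* if $p\ge\chi/2$ there. Then $\langle p;x\text{ open}\rangle\ge\chi/2$.

For a ray from a point $z$ in direction $u$, which first meets the solid at $y=z+lu$, define

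$$Y_1(z,u)=l\,e\cdot u+\kappa\phi(y),\qquad Y_2(z,u)=1_{\{l\le1,\ y\text{ open}\}}.$$

Both are set to zero if $z$ is inside the solid. By (1), the left side of (9) is the density in $l$, weighted by $F(y)$, for a ray from the origin. We integrate it up to $l=C\log(1/\delta)$ and use the tail bound beyond. Since $1/\chi-\kappa g=\kappa$, the means $\bar Y_i(u)=EY_i(0,u)$ satisfy

$$\bar Y_1(u)=\kappa\,e\cdot u+\tilde O(\delta),\qquad\bar Y_2(u)\ge\chi/4.\tag{12}$$

Let $Y$ be either observable. Let $Y^\tau$ be its value when the solid on the first length $\tau\le1$ of the ray is ignored, with $Y^\tau=0$ if $z+\tau u$ is in the solid. For two directions making an angle $\theta\ge10B$, the variables $Y^\tau$ with $\tau=10B/\theta$ are independent, because the remaining half-lines are more than $6B$ apart. By (7) and (8), passing to this value of $\tau$ changes the covariance by $\tilde O(\delta/\theta)$. For smaller angles the covariance is bounded. Hence, for $\tau=0$ and for $\tau=3B$,

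$$\sup_u\int|{\rm Cov}(Y^\tau(0,u),Y^\tau(0,u'))|\,du'\lesssim\delta.\tag{13}$$

It follows that every bounded function $G$ on the interface, however nonlocal, satisfies

$$\langle G(x)[Y(x,u)-\bar Y(u)];{\rm long}\rangle\lesssim\delta^{1/2}\langle pG^2\rangle^{1/2}+\delta\sup|G|,\tag{14}$$

and that the first term on the right can be omitted when $G$ is local. To see this, replace $Y$ and its mean by $Y^{3B}$ and its mean. On a long chord, $Y$ changes only if the ray meets the solid between distances $2\varepsilon$ and $3B$, so the cost is $\tilde O(\delta\sup|G|)$. What remains is $\langle GW\rangle$, where

$$W(x)=\frac1\pi\int\alpha_x(u)\,[Y^{3B}(x,u)-EY^{3B}(0,u)]\,du,\qquad\alpha_x(u)=(u\cdot n_x)_+1_{\rm long}.$$

The variables $Y^{3B}(x,\cdot)$ are independent of the solid within distance $B$ of $x$. Given that part of the solid, $W$ has mean zero. Its conditional variance is $\tilde O(\delta p)$, by (13) and $\int\alpha_x=\pi p$. Both assertions follow, the first by the Cauchy–Schwarz inequality.

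We can now show that $j$ is almost conserved. By reversal, $\langle j\Delta G\rangle=-2\langle G(x)j\rangle$. On long chords $j=Y_1-\kappa\phi(x)$. If $Y_1$ is replaced there by $\kappa\,e\cdot u$, the mean of $j$ at given $x$ becomes

$$\kappa[h-(1-T)\phi]+O(\varepsilon)=\kappa T^Nh+O(\varepsilon).$$

Since $\langle|T^Nh|\rangle\le q_N$, formulas (12) and (14) give

$$\langle j\Delta G\rangle\lesssim\delta^{1/2}\langle pG^2\rangle^{1/2}+\delta\sup|G|,\tag{15}$$

again without the first term for local $G$. On the chord through the origin in direction $u$, one has $j=Y_1(0,u)-Y_1(0,-u)$. By (12) and (13), the flux $J=\int uj\,du/4\pi$ at the origin satisfies

$$EJ=\tfrac23\kappa e+\tilde O(\delta),\qquad E|J-EJ|^2\lesssim\delta.\tag{16}$$

Using (1), and (15) with $G=\phi$, we obtain

$$\langle j^2\rangle=e\cdot EJ+\kappa\langle j\Delta\phi\rangle=\tfrac23\kappa+\tilde O(\delta).\tag{17}$$

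With (5), this proves the upper bound in (3).

For the lower bound we must show that no further correction $f$, of whatever range, can do much better. Fix a bounded $f$ and put $t^2=\langle(\Delta f)^2;{\rm long}\rangle$. We shall construct a bounded, Lipschitz, stationary field $\bar f$ on the whole space such that

$$|\nabla\bar f|\le Z\Theta,\qquad Z\text{ tame},\qquad E\Theta^2\le Ct^2,\tag{18}$$

$$\langle p\min(|f-\bar f|,M)^2\rangle\lesssim t^2+\delta M^2\qquad\text{for all }M>0.\tag{19}$$

The constants depend neither on $f$ nor on $M$. The truncation at $M$ allows for points hidden in closed pores or behind narrow necks. The construction has three steps.

The first step is to show that most pairs of nearby open points are joined by many paths. Let $\nu$ be the area measure on open points. For $y=x+lu$ put

$$w(x,y)=\frac{\alpha_x(u)\,\alpha_y(-u)}{\pi l^2}\,I(x,y)\,1_{\{1\le l\le A\}},$$

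where $I$ indicates that the segment $xy$, shortened by $2\varepsilon$ at each end, is free. This symmetric kernel is part of the transition density of the walk, so $\int w(x,y)\nu(dy)\le1$. Define

$$H(x,x')=\int w(x,x_1)\cdots w(x_{k-1},x')\,\nu(dx_1)\cdots\nu(dx_{k-1}).$$

Let $\bar H$ be obtained from $H$ by two replacements. Each $I$ becomes $\exp(-\chi l)$. Each intermediate factor $\alpha_{x_i}(-u)\alpha_{x_i}(u')\nu(dx_i)$ becomes its mean $\Gamma(u,u')dx_i$, where

$$\Gamma(u,u')=4\langle\alpha_x(-u)\alpha_x(u');x\text{ open}\rangle.$$

We claim that $k$, $A$ and $\eta>0$ can be chosen, depending only on $\chi_0$, so that

$$\bar H(x,x')\ge2\eta\qquad\text{for almost all open }x,x'\text{ with }|x-x'|\le6.\tag{20}$$

Indeed, $\Gamma$ depends only on $u\cdot u'$, is at most 4, and has $\int\Gamma du'=\pi\langle p^2;x\text{ open}\rangle\ge\pi\chi^2/4$. Once normalized, it gives weight at least $1/2$ to $|u\cdot u'|\le1-1/C$. On that interval the Legendre polynomials of positive degree are uniformly smaller than 1 in modulus. All nontrivial eigenvalues are thus at most $1-1/C$ in modulus. Since the kernel is bounded, its $m$-th iterate differs from $1/4\pi$ by at most $C(1-1/C)^{m-2}$. We fix $m$ so that this iterate exceeds $1/8\pi$.

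Take $k=7m+1$ and $A=6k+21$, and write the steps as $l_iu_i$. Whatever $u_1$ and $u_k$ are, a weight at least $1/C$ is carried by sequences in which $u_{m+1},u_{2m+1},\dots,u_{6m+1}$ lie within $1/10$ of the six signed coordinate vectors. The convex hull of these six directions contains the ball of radius $1/3$. Hence, for any values in $[1,2]$ of the other lengths, the equation $\sum l_iu_i=x'-x$ has a solution with these six lengths in $[2,A-1]$. The unit ball of $\mathbb R^6$ around this solution contributes at least $1/C$ to the density of $\sum l_iu_i$ at $x'-x$. Integrating over $u_1$ and $u_k$ gives $\bar H\ge p(x)p(x')/C$, which proves (20).

To pass from $\bar H$ to $H$ we count closed polygons, as one does for quasi-random graphs [11]. For a cube $Q$ of side 3 we shall show that

$$E\int_Q\int_Q(H-\bar H)^2\,d\nu\,d\nu\le C\varepsilon.\tag{21}$$

An oriented line carries at most one long chord starting in a given cube $Q_\varepsilon$ of side at most $\varepsilon$. The integral of $p$ over the interface in that cube is therefore at most the area of the cube. Consequently

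$$\nu(Q_\varepsilon)\le12\varepsilon^2/\chi,\qquad E\nu(Q_\varepsilon)\le4\varepsilon^3.\tag{22}$$

Expand the square in (21). In each term a bounded function is integrated against $\nu$ over the vertices of a figure of bounded size. The figure is a closed polygon with $2k$ sides, an open one with $k$ sides, or the pair $x,x'$ alone.

Configurations with two vertices within $10\varepsilon$ contribute $O(\varepsilon^2)$. To see this, assign each vertex to its cube in a grid of mesh $\varepsilon$, and group the cubes by linking those less than $20\varepsilon$ apart. Different groups are independent. A group of $i$ vertices has $O(\varepsilon^{-3})$ positions and, by (22), mean weight $O(\varepsilon^{3+2(i-1)})$. At least one group has $i\ge2$.

In the remaining configurations the vertices have a bounded mean density. At a cost $O(\varepsilon)$, which bounds their volume, we discard those in which two adjacent sides make an angle $\theta<\sqrt\varepsilon$, or in which a side comes within $10\varepsilon$ of a vertex or side not adjacent to it. At each vertex we then cut a length $\tau=10\varepsilon/\theta$ from the adjoining sides, with $\theta=\pi$ at a free end. In the factors $I$ we require only that these shortened sides be free. The pieces no longer tested are at least $2\varepsilon$ from all vertices, so (8) bounds the change in the mean integrand by $O(\sum\tau)$.

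The shortened sides and the balls of radius $2\varepsilon$ around the vertices are now more than $\varepsilon$ apart, hence independent. By (10), each side contributes $\exp(-\chi l)+O(\sum\tau)$. Since $1/\theta$ is integrable, the means of the integrals of $H^2$, $H\bar H$ and $\bar H^2$ agree up to $O(\varepsilon)$. This proves (21).

The second step is to compare $f$ with its local medians. We tile space by unit cubes $Q_z$, giving the lattice of centres $z$ an independent uniform shift to preserve stationarity. Inequalities (14) and (15) hold, with the same proof, when $G$ depends on this shift. Let $Q_z^*$ be the concentric cube of side 3. Its *core* consists of the open points $x\in Q_z^*$ for which

$$\nu\{x'\in Q_z^*:H(x,x')<\eta\}\le\chi/4.$$

By (20) and (21), the rest of $Q_z^*$ has mean $\nu$-mass $O(\varepsilon)$. Call the site $z$ *good* if this mass is at most $\chi/4$ and each of the 27 unit cubes of $Q_z^*$ has $\nu$-mass in $[\chi,5]$. Otherwise call it *bad*. The mean of $\nu(Q_z)$ lies in $[2\chi,4]$, and its variance is $O(\varepsilon^2)$ by (22). A site is therefore bad with probability $O(\varepsilon)$. This event depends only on the solid within distance $C$.

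Let $\mu_z$ be the smallest median of $f$ on $Q_z$ for the measure $\nu$, and put

$$\mathcal E_z=\int_{Q_z^*}\int_{Q_z^*}H(x,x')[f(x)-f(x')]^2\,d\nu\,d\nu.$$

Bound the square by $k$ times the sum of the squared increments along the path, and integrate out the other vertices using $\int w\,d\nu\le1$. This gives $E\mathcal E_z\le Ct^2$.

Suppose that $z$ is good, that $x$ is in its core, and that $Q_{z'}\subset Q_z^*$. The points $x'\in Q_{z'}$ with $|f(x)-f(x')|\ge|f(x)-\mu_{z'}|$ have mass at least $\chi/2$. Among them, a mass at least $\chi/4$ has $H(x,x')\ge\eta$. Hence

$$\int_{\rm core}(f-\mu_{z'})^2d\nu\le C\mathcal E_z,\qquad(\mu_z-\mu_{z'})^2\le C\mathcal E_z.\tag{23}$$

The second inequality follows from the first because the core has mass at least $\chi$.

The third step is to interpolate across the bad sites, by a device familiar in percolation theory. We group them into clusters $\mathcal C$, each site having 26 neighbours. Any $i$ given sites are all bad with probability at most $(C\varepsilon)^{i/C}$, and there are at most $C^i$ connected sets of size $i$ through a site. Thus cluster sizes have an exponential tail.

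Below, a path moves between nearest neighbours. Let $\hat{\mathcal C}$ be $\mathcal C$ together with the sites from which every path to infinity meets $\mathcal C$. Let the rim $\partial\mathcal C$ consist of the neighbours of $\mathcal C$ outside $\hat{\mathcal C}$. Its sites are good, and it is known that the rim of a finite cluster is connected by paths lying within it [12].

Let $U$ be the set of sites belonging to no $\hat{\mathcal C}$. A site of $\hat{\mathcal C}$ is within distance $|\mathcal C|$ of $\mathcal C$. Each site therefore lies in finitely many of these sets, and

$${\rm Prob}(z\notin U)\le\sum_{z'}C\min\{\varepsilon,\exp(-|z-z'|/C)\}\lesssim\delta.\tag{24}$$

If $\hat{\mathcal C}$ is maximal for inclusion, its rim lies in $U$. Otherwise $\mathcal C$ and its neighbours, which form a path-connected set avoiding the other clusters, would be enclosed by one of those clusters. Every bond leaving a maximal $\hat{\mathcal C}$ thus goes from $\mathcal C$ to $\partial\mathcal C\subset U$. Distinct maximal sets are then disjoint, since a path from a common site would leave both at the same step, from a site belonging to both clusters.

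Set $\bar f(z)=\mu_z$ on $U$. On each maximal $\hat{\mathcal C}$, let $\bar f$ be the mean of $\mu$ over the rim. Extend $\bar f$ to the whole space by trilinear interpolation. By (23) and the connectedness of the rim, its increment on a bond leaving $\hat{\mathcal C}$ is at most $C\sum_{\partial\mathcal C}\mathcal E_{z'}^{1/2}$.

At a good site put $Z_z=1$ and $\Theta_z^2=\mathcal E_z$. At a site of a cluster $\mathcal C$ put

$$Z_z=|\mathcal C|,\qquad\Theta_z^2=\frac1{|\mathcal C|}\sum_{z'\in\partial\mathcal C}\mathcal E_{z'}.$$

Every bond increment is at most $CZ_z\Theta_z$ for one of its ends. A site belongs to at most 26 rims, so stationarity gives $E\Theta_z^2\le27E\mathcal E_z$. Taking maxima over the eight corners of each interpolation cell proves (18).

To prove (19), call an open point $y\in Q_z$ *regular* if it is in the core of $Q_z^*$ and the $5^3$ sites around $z$ all belong to $U$. Open points which are not regular have mean mass $\tilde O(\delta)$ per unit volume. This follows from (24), the variance bound on $\nu(Q_z)$, and the bound on the mass outside the core. For regular $y$ and $|x-y|\le1$,

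$$[f(y)-\bar f(x)]^2\le2[f(y)-\mu_z]^2+C\sum_{z'}\mathcal E_{z'},$$

where the sum runs over those $5^3$ sites. Put $G=\min(|f-\bar f|,M)$, and note that $G(x)\le|\Delta f|+|f(y)-\bar f(x)|$. Using (23) and $\nu(Q_z)\le5$, we find

$$\langle G(x)^2Y_2;{\rm long}\rangle\lesssim t^2+\delta M^2.$$

Now (12) and (14), applied to $G^2$, give

$$\langle pG^2\rangle\lesssim t^2+\delta M^2+\delta^{1/2}M\langle pG^2\rangle^{1/2},$$

which implies (19).

We can now complete the lower bound. Take $M\ge2\kappa$. Put $F=\kappa\phi+f-\bar f$, let $F_M$ be $F$ clipped to the interval $[-M,M]$, and set $\tilde f=\bar f+F_M-\kappa\phi$. Then $|\tilde f-\bar f|\le\min(|f-\bar f|,2M)$, so (15) and (19) apply to this difference. Since $\bar f$ is stationary, $E\nabla\bar f=0$. By (1), (7), (16) and (18),

$$\langle j\Delta\bar f\rangle=E[(J-EJ)\cdot\nabla\bar f]\lesssim\delta^{1/2}t.$$

Altogether,

$$\langle j\Delta\tilde f\rangle\lesssim\delta^{1/2}t+\delta M.\tag{25}$$

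It remains to estimate the effect of clipping. Write $b=\ell\,e\cdot u+\Delta\bar f$, so that $j+\Delta f=b+\Delta F$ and $j+\Delta\tilde f=b+\Delta F_M$. As $|\Delta F_M|\le|\Delta F|$, we have $|j+\Delta\tilde f|\le|j+\Delta f|+2|b|$. On short chords we use

$$(j+\Delta f)^2\ge2|j||j+\Delta f|-j^2\ge j^2+2j\Delta\tilde f-4|jb|.\tag{26}$$

There $|j|\le C$. The chord through the origin in a random direction is short with probability at most $2\varepsilon$. Hence (1), (7) and (18) give $\langle|jb|;{\rm short}\rangle\lesssim\delta+\delta^{1/2}t$.

On long chords we use the identity

$$(j+\Delta f)^2=j^2+2j\Delta\tilde f+(\Delta f)^2+2j\Delta(F-F_M).\tag{27}$$

The last term vanishes outside the set $\mathcal T$ of long chords having an end at which $|f-\bar f|>M/2$. By (19), this set has probability $\tilde O(t^2/M^2+\delta)$. On it,

$$|\Delta(F-F_M)|\le|\Delta F|\le2\kappa+|\Delta f|+\int_0^\ell Z\Theta\,dr.$$

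By (1) and (7), the averages over $\mathcal T$ of $|j|$, $j^2$, $\ell$ and $j^2\int_0^\ell Z^2dr$ are all $\tilde O(t^2/M^2+\delta)$. Also $\langle\int_0^\ell\Theta^2dr\rangle\le Ct^2$. The Cauchy–Schwarz inequality therefore bounds the mean of the last term of (27) by $\tilde O(t^2/M+\delta^{1/2}t+\delta)$.

Adding (26) and (27), and using (25), we arrive at

$$\langle(j+\Delta f)^2\rangle\ge\langle j^2\rangle+t^2-L\,(t^2/M+\delta^{1/2}t+\delta M),$$

where $L=C\log^C(1/\delta)\ge\kappa$ does not depend on $M$ or $f$. With $M=2L$, the right side is at least $\langle j^2\rangle-\frac52L^2\delta$, whatever the value of $t$. Together with (5) and (17), this proves (3).

As a first application, consider independent overlapping spheres of diameter $a$, in ordinary units. The chord length is exponential with mean $\lambda=4(1-c)/S$. Given $u$, the length and the two normals are independent, and $n_x$ and $-n_y$ follow the cosine law about $u$. Inserting $f=\frac6{13}\lambda\,e\cdot n$ in (5) gives the known bound [6]

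$$K\le K_D=\frac{12}{13}\frac{(1-c)^2v}S.$$

We can now determine its accuracy: for small $c$,

$$\frac cC\le1-\frac K{K_D}\le Cc\log^C(1/c).\tag{28}$$

The right inequality follows from (3) and (4), with $\xi=a$ and $N=1$, because $\varepsilon$, $1-\chi$ and $q_1$ are all $O(c)$.

For the left one, let $\mathbf r(x)$ be the mean of $\ell u+\frac6{13}\lambda\Delta n$ at given $x$. Adding $\frac12e\cdot\mathbf r$ to the trial function lowers the average in (5) by at least $\langle|\mathbf r|^2\rangle/3$. Fix a small $\zeta$, and suppose that exactly one other centre lies within $\zeta a$ of $x+(\frac12+2\zeta)an_x$. This event has probability at least $c/C$, with $C$ depending on $\zeta$. As $\zeta$ and $c$ tend to zero, that sphere intercepts all but a vanishing fraction of the rays, at points whose normal tends to $-n_x$. The other rays have mean length at most $\lambda+2a$. The conditional mean of $\mathbf r\cdot n_x/\lambda$ thus tends to $-12/13$. Hence $\langle|\mathbf r|^2\rangle\ge c\lambda^2/C$, which proves (28).

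We finally turn to densification. In Ref. [4], following Ref. [13], spheres of diameter $a_0$ and volume fraction $c_0$ are swollen to diameter $a=a_0(1+s)$, reaching a fraction $c$. All lengths are then divided by $\beta=(c/c_0)^{1/3}$. Swelling preserves a finite range of dependence of the centres. Contraction leaves $\varepsilon$, $\chi$, $g$ and $q_N$ unchanged. Formula (3) therefore links $K$ to $\Sigma$ at every stage at which its hypotheses hold, and the fitted length $a_0$ drops out of the product $K\rho\Sigma$.

By (2), contraction at fixed molecular speed divides $K$ by $\beta$. The factor $\beta^2$ printed in Eqs. (5) and (7) of Ref. [4] should accordingly be $\beta$. For $c_0=0.1136$ and $c=0.54$, the difference is a factor of about 1.7.

To obtain the density dependence, let the law of the centres be invariant under translations and rotations, with range of dependence $\xi_0$. Suppose that the number of centres within distance $r$ of any one of them is comparable to $(r/a_0)^D$ for $a_0\le r\le\xi_0$, where $0<D<2$. Constants now depend only on $D$ and on the constants in this comparison, and $\asymp$ denotes equality up to such constants. We take $a\le\xi_0$ and $\xi=2\xi_0$, and check the hypotheses of (3) before contraction.

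A point of the swollen solid has at most $C(a/a_0)^D$ centres within distance $a/2$, and at least $(a/a_0)^D/C$ within $3a/2$. Averaging these two counts gives

$$c\asymp c_0(a/a_0)^{3-D}\le C(a/\xi_0)^{3-D},$$

where the last inequality uses the upper count at scale $\xi_0$. The cones joining each centre to the exposed part of its sphere lie in distinct Voronoi cells, so $S\le6c/a$. Hence $\varepsilon\le C(a/\xi_0)^{2-D}$, which is small when $a/\xi_0$ is small.

To bound $\chi$ we use the second moment argument of the projection theorems for fractals [14]. Let $X$ count the centres in a cylinder of diameter $a$ and length $\xi$. A line of random direction through one centre passes within $a$ of another, at distance $r$, with probability at most $C\min(1,a^2/r^2)$. The sum over dyadic shells converges because $D<2$, and gives $EX^2\le C(a/a_0)^DEX$. The axis of the cylinder therefore meets the solid with probability at least $(EX)^2/EX^2\ge\xi c/(Ca)$. Apply independence to the parts $[0,2\xi]$ and $[4\xi,5\xi]$ of a line. Since $P_0(2\xi)\ge1/2$ for small $\varepsilon$, formula (1) gives

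$$\tfrac34\,\xi S\chi\ge P_0(2\xi)-P_0(5\xi)\ge\frac{\xi c}{Ca}.$$

It follows that $\chi\ge1/C$ and $S\asymp c/a$. Thus (3) applies throughout the range $a_0\le a\le\xi_0/C$, and after contraction

$$\Sigma\asymp\frac1{a_0\rho_S}\Big(\frac c{c_0}\Big)^{-\frac D{9-3D}},\qquad K\asymp\frac{va_0}{c_0}\Big(\frac c{c_0}\Big)^{-\frac{9-4D}{9-3D}},\tag{29}$$

where $\rho_S$ is the density of the solid. The first law is the scaling prediction of Ref. [13]. For $D=1.8$, the value usually quoted for dilute cluster-cluster aggregates, the second gives $K\asymp va_0/\sqrt{c_0c}$.

In conclusion, we have proved that the Knudsen permeability of a tenuous random solid is fixed by its pore surface and its local shadowing and backscattering, with a relative error which vanishes with $\xi S$. The result is asymptotic. We have not evaluated its constants, so it gives no numerical error bar for the samples of Ref. [4], and it does not describe pore closure. Finite-range dependence, and the uniform mass law used in (29), are idealizations which we have not derived from aggregation kinetics. Formula (4) suggests a test with no adjustable length: on sufficiently light homogeneous aerogels, the measured ratio $K\rho\Sigma/v$ should not fall appreciably below $12/13$, and its excess over that value brackets the shadowing.

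[1] B. Derjaguin, C. R. (Doklady) Acad. Sci. URSS **53**, 623 (1946).

[2] P. Levitz, J. Phys. Chem. **97**, 3813 (1993); J. M. Zalc, S. C. Reyes and E. Iglesia, Chem. Eng. Sci. **59**, 2947 (2004).

[3] R. B. Evans, G. M. Watson and E. A. Mason, J. Chem. Phys. **35**, 2076 (1961).

[4] A. Hasmy, I. Beurroies, D. Bourret and R. Jullien, arXiv:cond-mat/9504043 (1995).

[5] P. Pandit, R. Kunte, M. Schwan, C. J. Gommes, J. Kowalski and A. Rege, arXiv:2611.41385 (2026).

[6] W. C. Strieder and S. Prager, Phys. Fluids **11**, 2544 (1968).

[7] C. Bardos, L. Dumas and F. Golse, J. Stat. Phys. **86**, 351 (1997); F. Comets, S. Popov, G. M. Schütz and M. Vachkovskaia, Arch. Ration. Mech. Anal. **191**, 497 (2009), Ann. Probab. **38**, 1019 (2010), and arXiv:1004.1206.

[8] C. Lutsko and B. Tóth, Commun. Math. Phys. **379**, 589 (2020); K. Matthies and R. Winter, arXiv:2506.18539 (2025).

[9] P. S. Epstein, Phys. Rev. **23**, 710 (1924); J. Cai and C. M. Sorensen, Phys. Rev. E **50**, 3397 (1994).

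[10] C. Kipnis and S. R. S. Varadhan, Commun. Math. Phys. **104**, 1 (1986); A. De Masi, P. A. Ferrari, S. Goldstein and W. D. Wick, J. Stat. Phys. **55**, 787 (1989).

[11] F. R. K. Chung, R. L. Graham and R. M. Wilson, Combinatorica **9**, 345 (1989).

[12] H. Kesten, *Aspects of First Passage Percolation*, Lecture Notes in Mathematics **1180** (Springer, 1986), Lemma 2.23; Á. Timár, Proc. Amer. Math. Soc. **141**, 475 (2013).

[13] R. Sempéré, D. Bourret, T. Woignier, J. Phalippou and R. Jullien, Phys. Rev. Lett. **71**, 3307 (1993).

[14] P. Mattila, *Geometry of Sets and Measures in Euclidean Spaces* (Cambridge University Press, 1995), Chap. 9.
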